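\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\Ep}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\miss}{miss}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Adaptive bands in functional linear regression]{Adaptive confidence bands in functional linear regression: optimal width and the limits of adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, how narrow an honest confidence band for the slope function of a functional linear model can be when the smoothness of the slope is unknown. The band must cover the slope outside a set of measure $\tau$, which may be fixed or may vanish polynomially in the sample size. We construct a band centered at a principal component estimator with a data-driven cut-off, and we prove a matching lower bound on the mean width of every honest band. No condition is placed on the eigenfunctions or on the gaps between eigenvalues. The optimal width contains no logarithmic factor. Adaptation is possible over an explicit range of smoothness, which shrinks with $\tau$ and reduces to a point at a critical power of the sample size. We also find the optimal maximal width, which is larger by a power of $1/\tau$ at known smoothness, and we show that adaptation is unrestricted for self-similar slopes.
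\end{abstract}

\maketitle

\section{Introduction}

When the predictor in a regression is a curve, such as an absorption spectrum, the usual starting point is the functional linear model
\begin{equation}
Y=a+\int_I b(t)[X(t)-\Ep\{X(t)\}]\,dt+\varepsilon,\qquad \Ep(\varepsilon)=0,\quad \Ep(\varepsilon^2)=\sigma^2 .
\label{eq:model}
\end{equation}
Here $I=[0,1]$, the predictor $X$ is a square integrable random element of $L^2(I)$, and $\varepsilon$ is independent of $X$. We observe $n$ independent copies of $(Y,X)$. The slope $b\in L^2(I)$, the constants $a$ and $\sigma$, and the law of $X$ are unknown. The standard estimator of $b$ regresses $Y$ on the leading scores of a functional principal component analysis (PCA) \cite{CFS99,HH07}.

Imaizumi and Kato \cite{IK19} gave the first confidence band with a proof of validity for this estimator. Following \cite{CLM14}, they ask that, with probability $1-\tau_1$, the band contain $b(t)$ outside a set of measure $\tau$. This relaxation spares them any assumption on the eigenfunctions of $X$. Their theorem, however, needs a deterministic cut-off that is large relative to the unknown smoothness of $b$. They propose data-driven rules without proof, and they report that the coverage of one of these can fall as $n$ grows. Can the cut-off be chosen from the data without losing coverage, and how narrow can the band then be?

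This paper answers both questions. Let the covariance eigenvalues be of order $j^{-\alpha}$, and let the coefficients of $b$ in the eigenbasis be $O(j^{-\beta})$. We require coverage uniformly over all slopes with $\beta\ge\beta_0$, and we call such a band \emph{honest}. Put
\begin{equation}
r_n(\beta)=\frac1{\sqrt\tau}\Big(\frac{\tau}{n}\Big)^{\frac{\beta-1/2}{\alpha+2\beta}},\qquad
d_n=\frac1{\sqrt\tau}\,n^{-\frac{\beta_0-1/2}{\alpha+2\beta_0-1/2}} .
\label{eq:rates}
\end{equation}
Our main result (Theorems \ref{thm:upper} and \ref{thm:lower}) is that the smallest mean width of an honest band over slopes of smoothness $\beta$ has exact order
\begin{equation}
W_n(\beta)=r_n(\beta)+\min\{r_n(\beta_0),\,d_n\}.
\label{eq:W}
\end{equation}
One band, which uses neither $\alpha$ nor $\beta$, attains this order for all $\beta\ge\beta_0\ge1$. The proportion $\tau$ may be fixed, or as small as $n^{-\gamma}$ for any $\gamma<1/(\alpha+2\beta_0-1)$. Three consequences follow.

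First, for fixed $\tau$, honesty costs nothing in rate exactly when
\[
2\beta-1\le\frac{2\alpha+2}{2\alpha+1}\,(2\beta_0-1).
\]
The range narrows as $\tau$ decreases, and it reduces to $\beta=\beta_0$ at $\tau=n^{-1/(2\alpha+4\beta_0-1)}$. From there on, an honest band can be no narrower in order at $b=0$ than at the roughest slopes.

Second, (\ref{eq:W}) has no logarithmic factor, even when $\tau$ is polynomially small. A band built from pointwise Gaussian quantiles would pay a power of $\log(1/\tau)$. We avoid this by letting the width at $t$ depend on the size of the higher-order components at $t$.

Third, variable width matters. The optimal \emph{maximal} width is proportional to $\tau^{-1/2}$ (Theorem \ref{thm:max}), and at $\beta=\beta_0$ it exceeds the optimal mean width by a power of $1/\tau$. In addition, we show that the limits on adaptation disappear for self-similar slopes (Theorem \ref{thm:ss}).

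Earlier bands and intervals for the slope \cite{MS05,SC15,IK19,Ba20,DT21} are justified for deterministic tuning sequences. Among these, \cite{Ba20} and \cite{DT21} obtain coverage at all points for Tikhonov and spline estimators, under different assumptions. Adaptive estimation and testing in model (\ref{eq:model}) are studied in \cite{CZZ18,HMV13}, and the relation to a white noise inverse problem in \cite{Me11}. We know of no earlier result on adaptive honest bands or balls for the slope. Data-driven bands for the related problem of nonparametric instrumental variables are constructed in \cite{CCK25}, under a self-similarity condition.

In direct problems much more is known. Adaptation is impossible for intervals and for bands that cover every point \cite{Lo97}. It is possible over a doubling of smoothness for $L^2$-balls \cite{Li89,JL03,Ba04,CL06,RV06,BN13}; see \cite{Ca13} for $L^p$-balls and \cite{AL26} for a recent extension to rough designs. Self-similarity restores it \cite{PT00,GN10,SVZ15}. The closest work to ours besides \cite{IK19} is that of Cai, Low and Ma \cite{CLM14}, who study the relaxed coverage requirement over H\"older classes in direct regression, with a known wavelet basis.

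We borrow several ideas. The estimation of squared bias by an unbiased quadratic statistic comes from the literature on confidence balls. The passage from an $L^2$ bound to a band by Markov's inequality comes from \cite{JL03}. The exponent in $d_n$ is the detection boundary for ill-posed problems \cite{ISS12}, so the range for fixed $\tau$ is the one suggested by a known operator. Our lower bound uses a sparse prior of the kind familiar from signal detection \cite{Ba02}. Gap-free bounds for principal component regression, aimed at prediction risk, appear in \cite{HW23,KFBLW26}. What is new here is the sharp dependence on $\tau$, the construction that attains it, and the fact that it can be attained with an estimated basis about which nothing is assumed.

Section \ref{sec:method} describes the band and Section \ref{sec:theory} states its guarantees and the lower bounds. Section \ref{sec:ss} treats self-similar slopes, and Section \ref{sec:conc} concludes. The proofs are in the Appendix.

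\subsection{Notation}
We write $\lambda$ for Lebesgue measure, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(I)$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\mathrm{HS}}$ the Hilbert--Schmidt norm. A band is a jointly measurable family $\mC=\{\mC(t):t\in I\}$ of random closed intervals. With $|\mC(t)|$ the length of $\mC(t)$, put
\[
\miss(\mC)=\lambda\{t:b(t)\notin\mC(t)\},\qquad
|\mC|_1=\int_I|\mC(t)|\,dt,\qquad |\mC|_\infty=\esssup_{t\in I}|\mC(t)| .
\]
The relation $x\lesssim y$ means that $x\le Cy$ for a constant $C$ not depending on $n$, $\tau$ or the distribution within the class under consideration. We write $x\asymp y$ if also $y\lesssim x$, and $x_+=\max\{x,0\}$.

\section{Methodology}
\label{sec:method}

\subsection{Functional principal component analysis}

Let $K$ be the covariance operator of $X$, assumed injective, with eigenvalues $\kappa_1\ge\kappa_2\ge\cdots>0$ and orthonormal eigenbasis $\{\phi_j\}$. Put $b_j=\langle b,\phi_j\rangle$ and $\xi_j=\langle X-\Ep X,\phi_j\rangle$. Let
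\[
\hat K=n^{-1}\sum_{i=1}^n(X_i-\overline X)\otimes(X_i-\overline X)
\]
have eigenvalues $\hat\kappa_1\ge\hat\kappa_2\ge\cdots\ge0$ and orthonormal eigenbasis $\{\hat\phi_j\}$. Define
\[
\hat\xi_{i,j}=\langle X_i-\overline X,\hat\phi_j\rangle,\qquad
\hat b_j=\frac1{n\hat\kappa_j}\sum_{i=1}^n\hat\xi_{i,j}Y_i,\qquad
\breve b_j=\langle b,\hat\phi_j\rangle,
\]
with $\hat b_j=0$ if $\hat\kappa_j=0$. For $\hat\kappa_j>0$ the vectors $u_j=(n\hat\kappa_j)^{-1/2}(\hat\xi_{i,j})_{i=1}^n$ are orthonormal in $\R^n$ and orthogonal to the constant vector. Hence, as in \cite{IK19},
\begin{equation}
\hat b_j=\breve b_j+\eta_j,\qquad \eta_j=(n\hat\kappa_j)^{-1/2}u_j^T(\varepsilon_1,\dots,\varepsilon_n)^T .
\label{eq:seq}
\end{equation}

We group the components into blocks $B_l=\{j:2^l\le j<2^{l+1}\}$, $l=0,1,\dots$, and write
\[
\hat f_l=\sum_{j\in B_l}\hat b_j\hat\phi_j,\qquad f_l=\sum_{j\in B_l}\breve b_j\hat\phi_j,\qquad e_l=\hat f_l-f_l .
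\]
The noise level of block $l$, on average and at the point $t$, is measured by
\[
V_l=\frac{2^l}{n\hat\kappa_{2^{l+1}}}\in(0,\infty],\qquad
v_l(t)=V_l+\sum_{j\in B_l}\frac{\hat\phi_j^2(t)}{n\hat\kappa_j}.
\]
Whatever the eigenfunctions are, $V_{l+1}\ge2V_l$ and $\int_Iv_l\le2V_l$. The squared bias caused by discarding blocks $l,l+1,\dots$ is
\[
T_l=\sum_{j\ge2^l}\breve b_j^2 .
\]

\subsection{Construction of confidence bands}
\label{subsec:band}

The inputs are $\tau$, the smoothness bound $\beta_0$, and a constant $A$. The construction has three steps.

\emph{Bounding the squared bias.} Let
\[
J=\min\{l:2^{-l/2}V_l\ge2^{-l(2\beta_0-1)}\},\qquad H_l=2^{-(2\beta_0-1)\max\{l,J\}} .
\]
Beyond level $J$, the smoothness assumption says more about $T_l$ than the data do. With $\hat\sigma^2=n^{-1}\sum_i(Y_i-\overline Y-\sum_{j<2^J}\hat b_j\hat\xi_{i,j})^2$, our upper confidence bound for $T_l$ is
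\begin{equation}
\hat U_l=2\Bigg\{\sum_{2^l\le j<2^J}\Big(\hat b_j^2-\frac{\hat\sigma^2}{n\hat\kappa_j}\Big)\Bigg\}_++AH_l .
\label{eq:Uhat}
\end{equation}
The sum is empty when $l\ge J$.

\emph{Choosing two cut-offs.} Put
\[
l_1=\min\{l:\hat U_l\le V_l\},\qquad l_2=\min\{l:\hat U_l\le\tau V_l\},
\]
so that $l_1\le l_2$. The center of the band is the PCA estimator
\[
\hat b=\sum_{l<l_1}\hat f_l=\sum_{j<2^{l_1}}\hat b_j\hat\phi_j .
\]
Its cut-off balances variance against the bound on the squared bias.

\emph{Forming the band.} For $l<l_2$ let $z_l^2=A\log\{A\hat U_l/(\tau V_l)\}$. The band is $\hat\mC(t)=[\hat b(t)-w(t),\hat b(t)+w(t)]$, where
\begin{equation}
w(t)=\sum_{l<l_2}z_l\sqrt{v_l(t)}+2\sum_{l_1\le l<l_2}|\hat f_l(t)|+\sqrt{2\hat U_{l_2}/\tau}.
\label{eq:band}
\end{equation}

The three groups of blocks are handled differently. For $l<l_1$ we bound the noise $|e_l(t)|$ by $z_l\sqrt{v_l(t)}$. The blocks $l\ge l_2$ carry so little energy that Markov's inequality suffices. For the blocks in between we use
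\begin{equation}
|f_l(t)|\le2|\hat f_l(t)|+z_l\sqrt{v_l(t)} .
\label{eq:key}
\end{equation}
Inequality (\ref{eq:key}) can fail only where $|f_l(t)|$ is large and the noise cancels half of it. The expected measure of the set where it fails is therefore at most a multiple of $\|f_l\|^2/V_l$, which near level $l_2$ is already of order $\tau$. So $z_l$ can stay bounded on the noisiest blocks, however small $\tau$ is. The device is akin to Pratt's intervals \cite{Pr61}, which are short near a chosen parameter value.

\subsection{Comparison with the band of Imaizumi and Kato}

The band of \cite{IK19} has constant width, of order $\{m^{\alpha+1}/(n\tau)\}^{1/2}$ at cut-off $m$. Its validity is proved when $m^{\alpha+2\beta-1}/n\to\infty$. Thus its width exceeds $\tau^{-1/2}n^{-(\beta-1)/(\alpha+2\beta-1)}$ in order, which is polynomially larger than $r_n(\beta)$. The proof also needs spacing between the eigenvalues and $\beta>(\alpha+3)/2$. We need no spacing, and $\beta\ge1$ suffices.

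\section{Theoretical guarantees}
\label{sec:theory}

Fix $\alpha>1$, $\beta_0\ge1$, $C_1\ge3$ and $\tau_1\in(0,1/2)$.

\subsection{Case with sub-Gaussian errors}

For $\beta\ge\beta_0$, let $\mF(\alpha,\beta)$ be the class of laws of $(Y,X)$ that satisfy (\ref{eq:model}) and the following conditions.

\begin{assumption}
\label{as:1}
For all $j\ge1$ and $x\in\R$: (i) $\Ep(\xi_j^4)\le C_1\kappa_j^2$; (ii) $C_1^{-1}j^{-\alpha}\le\kappa_j\le C_1j^{-\alpha}$; (iii) $|b_j|\le C_1j^{-\beta}$; (iv) $\Ep(e^{x\varepsilon})\le e^{C_1x^2/2}$.
\end{assumption}

Up to the value of $C_1$, these conditions are implied by those of Theorem 1 in \cite{IK19}. Repeated eigenvalues are allowed. A sequence of bands $\mC_n$ is \emph{honest} if
\begin{equation}
\liminf_{n\to\infty}\inf_{F\in\mF(\alpha,\beta_0)}\Pr_F\{\miss(\mC_n)\le\tau\}\ge1-\tau_1 .
\label{eq:honest}
\end{equation}
The proportion $\tau=\tau_n$ may depend on $n$. We assume that, for large $n$,
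\begin{equation}
n^{-\gamma}\le\tau\le1/4\quad\text{for some }0<\gamma<\frac1{\alpha+2\beta_0-1}.
\label{eq:tau}
\end{equation}

\begin{theorem}
\label{thm:upper}
Assume (\ref{eq:tau}). There is a constant $A_0=A_0(\alpha,\beta_0,C_1,\tau_1)$ with the following property. For every $A\ge A_0$ and $\beta\ge\beta_0$ there is $C<\infty$ such that
\[
\liminf_{n\to\infty}\inf_{F\in\mF(\alpha,\beta)}\Pr_F\big\{\miss(\hat\mC)\le\tau\ \text{and}\ |\hat\mC|_1\le CW_n(\beta)\big\}\ge1-\tau_1 .
\]
In particular, $\hat\mC$ is honest.
\end{theorem}

The constant $A_0$ in the proof is bounded on compact sets of values of $\alpha$. Hence the band also adapts to the degree of ill-posedness.

\subsection{Lower bound}

\begin{theorem}
\label{thm:lower}
Assume (\ref{eq:tau}), and let $\mC_n$ be any honest sequence of bands. The bands may depend on $\sigma$ and on the law of $X$. For every $\beta\ge\beta_0$ and $\epsilon>0$ there is $c>0$ such that
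\[
\limsup_{n\to\infty}\inf_{F\in\mF(\alpha,\beta)}\Pr_F\{|\mC_n|_1\le cW_n(\beta)\}\le\tau_1+\epsilon .
\]
The same holds with $W_n(\beta)$ replaced by $\min\{r_n(\beta_0),d_n\}$ and the infimum restricted to laws with $b=0$.
\end{theorem}

Taking $\beta=\beta_0$ shows that $r_n(\beta)$ is the optimal mean width when the smoothness is known. The second term of (\ref{eq:W}) is the price of honesty. Comparing exponents gives the range of adaptation.

\begin{corollary}
Let $\tau\asymp n^{-\gamma}$ with $0\le\gamma<1/(\alpha+2\beta_0-1)$, and put $\gamma_c=1/(2\alpha+4\beta_0-1)$. If $\gamma<\gamma_c$, then $W_n(\beta)\asymp r_n(\beta)$ if and only if
\[
2\beta-1\le\frac{(\alpha+1)(2\beta_0-1)}{\alpha+1/2+\gamma(\alpha+2\beta_0-1/2)},
\]
and $W_n(\beta)\asymp d_n$ for all larger $\beta$. If $\gamma\ge\gamma_c$, then $W_n(\beta)\asymp r_n(\beta_0)$ for all $\beta\ge\beta_0$.
\end{corollary}

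\begin{remark}
Consider the band of \cite{IK19} with any cut-off rule that stays bounded in probability when $b=0$, uniformly over the designs in our class. At $b=0$ its width is $O_{\Pr}\{(n\tau)^{-1/2}\}$, which is of smaller order than $\min\{r_n(\beta_0),d_n\}$. By Theorem \ref{thm:lower}, no such rule is honest, for any $\beta_0$. Adding a fixed number of components to the selected cut-off does not change this.
\end{remark}

\begin{remark}
A band that covers $b$ at every point satisfies (\ref{eq:honest}) for every $\tau$. Letting $\gamma$ increase to its limit in (\ref{eq:tau}), Theorem \ref{thm:lower} shows that its mean width at $b=0$ cannot be polynomially smaller than $n^{-(\beta_0-1)/(\alpha+2\beta_0-1)}$ for all designs.
\end{remark}

\subsection{Maximal width and errors with four moments}

Let $\mF_4(\alpha,\beta)$ be defined like $\mF(\alpha,\beta)$, with Condition (iv) replaced by $\Ep(\varepsilon^4)\le16C_1^2$. This class contains $\mF(\alpha,\beta)$. Consider the band of constant width
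\[
\hat\mC^\circ(t)=\Big[\hat b(t)\pm\sqrt{(A+1)V_{l_1}/\tau}\,\Big],
\]
and put
\[
\rho_n(\beta)=n^{-\frac{\beta-1/2}{\alpha+2\beta}}+n^{-\frac{\beta_0-1/2}{\alpha+2\beta_0-1/2}} .
\]

\begin{theorem}
\label{thm:max}
Let $\tau=\tau_n\in(0,1/4]$ be arbitrary and let $\beta\ge\beta_0$.
\begin{enumerate}
\item[(i)] For $A\ge A_0$ there is $C<\infty$ such that
\[
\liminf_{n\to\infty}\inf_{F\in\mF_4(\alpha,\beta)}\Pr_F\big\{\|\hat b-b\|^2\le(A+1)V_{l_1}\le C\rho_n^2(\beta)\big\}\ge1-\tau_1 .
\]
On this event, $\miss(\hat\mC^\circ)\le\tau$ and $|\hat\mC^\circ|_\infty\lesssim\rho_n(\beta)/\sqrt\tau$.
\item[(ii)] For any honest $\mC_n$ and $\epsilon>0$ there is $c>0$ such that
\[
\limsup_{n\to\infty}\inf_{F\in\mF(\alpha,\beta)}\Pr_F\big\{|\mC_n|_\infty\le c\rho_n(\beta)/\sqrt\tau\big\}\le\tau_1+\epsilon .
\]
\end{enumerate}
\end{theorem}

Part (i) also provides an honest adaptive $L^2$-ball. Part (ii) shows that the factor $\tau^{-1/2}$ in \cite{IK19} cannot be improved for bands of constant width if the eigenfunctions are unrestricted. At $\beta=\beta_0$, variable width gains the factor $\tau^{(\beta_0-1/2)/(\alpha+2\beta_0)}$ on average.

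\section{Choice of cut-off levels for self-similar slopes}
\label{sec:ss}

The obstacle in Theorem \ref{thm:lower} is a slope that looks smooth at the frequencies the data resolve but is rough beyond them. Excluding such slopes, as in \cite{PT00,GN10}, removes the need for $\beta_0$. Fix $\beta_1\ge1$. For $1\le\beta\le\beta_1$ let
\[
\mS(\alpha,\beta)=\Big\{F\in\mF(\alpha,\beta):\sum_{j\ge m}b_j^2\ge C_1^{-1}m^{1-2\beta}\text{ for all }m\ge1\Big\}.
\]
For $C_1$ large, this class contains the slopes with $|b_j|\asymp j^{-\beta}$. Take $0<\delta<1/(2\alpha+4\beta_1)$ and $m_0=\lfloor n^\delta\rfloor$, and define $\hat\beta$ by
\[
m_0^{1-2\hat\beta}=\sum_{m_0\le j<m_0^2}\hat b_j^2 .
\]
Let $\hat\mC^{\mathrm{s}}$ be the band of Section \ref{subsec:band} with (\ref{eq:Uhat}) replaced by $\hat U_l=A2^{-l(2\hat\beta-1)}$.

\begin{theorem}
\label{thm:ss}
Assume (\ref{eq:tau}) with $\beta_1$ in place of $\beta_0$. For all sufficiently large $A$, depending only on $\alpha,\beta_1,C_1,\delta$ and $\tau_1$, there is $C<\infty$ such that
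\[
\liminf_{n\to\infty}\inf_{1\le\beta\le\beta_1}\inf_{F\in\mS(\alpha,\beta)}\Pr_F\big\{\miss(\hat\mC^{\mathrm{s}})\le\tau\ \text{and}\ |\hat\mC^{\mathrm{s}}|_1\le Cr_n(\beta)\big\}\ge1-\tau_1 .
\]
\end{theorem}

\section{Conclusion}
\label{sec:conc}

The cut-off of a PCA-based band can be chosen from the data with uniform coverage and optimal width, and (\ref{eq:W}) gives the exact order of that width. Estimating the eigenfunctions costs nothing in rate, since the lower bound allows the law of $X$ to be known.

The results have limits. They identify orders and not constants, and $A$ has not been calibrated for finite samples. The lower bounds are minimax over the eigenbasis, so a particular design may allow narrower bands. For $\tau$ below the range (\ref{eq:tau}) we have determined the optimal maximal width, but not the optimal mean width.

\appendix

\section{Proofs}

\subsection{Preliminary results}

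Put
\[
m_E(\beta)=(n/\tau)^{1/(\alpha+2\beta)},\qquad m_T=n^{1/(\alpha+2\beta_0-1/2)} .
\]
Then
\begin{equation}
r_n^2(\beta)=\frac{m_E(\beta)^{\alpha+1}}{n}=\frac{m_E(\beta)^{1-2\beta}}{\tau},\qquad
d_n^2=\frac{m_T^{\alpha+1/2}}{n\tau}=\frac{m_T^{1-2\beta_0}}{\tau}.
\label{eq:ident}
\end{equation}
The three inequalities $d_n\le r_n(\beta_0)$, $m_T\ge m_E(\beta_0)$ and $\tau\ge m_T^{-1/2}$ are equivalent.

Let $\nu$ be the midpoint of the interval
\[
\Big(\max\Big\{\frac1{\alpha+2\beta_0-1/2},\ \frac{1+\gamma}{\alpha+2\beta_0}\Big\},\ \frac1{\alpha+2\beta_0-1}\Big),
\]
which is nonempty by (\ref{eq:tau}), and put $N=n^\nu$. Then
\begin{equation}
m_T+m_E(\beta_0)=o(N),\qquad N=o(\sqrt n),\qquad N^{\alpha+2\beta_0-1}(\log n)^2=o(n).
\label{eq:N}
\end{equation}
Throughout, $n$ is large, uniformly over the class. We write $\Pr_\varepsilon$ and $\Ep_\varepsilon$ for probability and expectation given $X_1,\dots,X_n$. The first lemma transfers smoothness to the empirical basis.

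\begin{lemma}
\label{lem:design}
There is an event $\Omega_n$, determined by $X_1,\dots,X_n$, whose probability tends to one uniformly over $\mF_4(\alpha,\beta_0)$, and on which the following hold.
\begin{enumerate}
\item[(i)] $\kappa_j/4\le\hat\kappa_j\le2\kappa_j$ for all $j\le2N$.
\item[(ii)] If $F\in\mF_4(\alpha,\beta)$, then $\sum_{j\ge m}\breve b_j^2\lesssim m^{1-2\beta}+N^{1-2\beta_0}$ for all $m\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_{i,j}=\langle X_i-\Ep X,\phi_j\rangle$, with sample mean $\overline\xi_j$. Then
\[
\langle(\hat K-K)\phi_j,\phi_k\rangle=n^{-1}\sum_i\{\xi_{i,j}\xi_{i,k}-\Ep(\xi_j\xi_k)\}-\overline\xi_j\overline\xi_k .
\]
Assumption \ref{as:1}(i) and the Cauchy--Schwarz inequality give
\begin{equation}
\Ep\{\langle(\hat K-K)\phi_j,\phi_k\rangle^2\}\lesssim\kappa_j\kappa_k/n .
\label{eq:entry}
\end{equation}
Put $\theta=\kappa_{\lceil2N\rceil}/2$. Since $\sum_j\kappa_j/(\kappa_j+\theta)\lesssim N$, we have
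\[
\Ep\|(K+\theta)^{-1/2}(\hat K-K)(K+\theta)^{-1/2}\|_{\mathrm{HS}}^2\lesssim N^2/n\to0 .
\]
So with probability tending to one, $(K+\theta)/2\le\hat K+\theta\le3(K+\theta)/2$. The min-max principle then gives $(\kappa_j-\theta)/2\le\hat\kappa_j\le(3\kappa_j+\theta)/2$, which implies (i).

Let $\Pi_q$ be the projection onto the span of $\{\phi_j:j\in B_q\}$. By (\ref{eq:entry}), $\Ep\|(\hat K-K)\Pi_q\|_{\mathrm{HS}}^2\lesssim2^{q(1-\alpha)}/n$. By Markov's inequality and a union bound, with probability $1-O(1/\log n)$,
\[
\|(\hat K-K)\Pi_q\|\le2^{q(1-\alpha)/2}n^{-1/2}\log n\quad\text{for all $q$ with }2^q\le n .
\]
Let $\Omega_n$ be the intersection of the two events.

Fix $m\le N$ and let $Q$ be the projection onto the closed span of $\{\hat\phi_j:j\ge m\}$. By (i), there is $c\in(0,1)$ such that $\hat\kappa_m\le\kappa_{2^{q+1}}/2$ whenever $2^q\le cm$. For such $q$ we use the argument of Davis and Kahan \cite{DK70}. The operator $D=Q\Pi_q$ satisfies $DK=\hat KD+Q(K-\hat K)\Pi_q$. Hence $\kappa_{2^{q+1}}\|D\|\le\hat\kappa_m\|D\|+\|(\hat K-K)\Pi_q\|$, and
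\begin{equation}
\|Q\Pi_q\|\le2\|(\hat K-K)\Pi_q\|/\kappa_{2^{q+1}} .
\label{eq:DK}
\end{equation}
Since $\|\Pi_qb\|\lesssim2^{q(1/2-\beta)}$ and $\beta\ge1$, we get $\|Q\Pi_qb\|\lesssim2^{q\alpha/2}n^{-1/2}\log n$. For $2^q>cm$ we use $\|Q\Pi_qb\|\le\|\Pi_qb\|$. Summing over $q$,
\[
\|Qb\|\lesssim m^{\alpha/2}n^{-1/2}\log n+m^{1/2-\beta}.
\]
Now (ii) follows from (\ref{eq:N}).
\end{proof}

On $\Omega_n$ we therefore have
\begin{equation}
V_l\asymp2^{l(\alpha+1)}/n\quad(2^l\le N),\qquad 2^J\asymp m_T .
\label{eq:V}
\end{equation}
Applying part (ii) with $\beta=\beta_0$ also gives
\begin{equation}
T_l\le C_2H_l\quad(2^J\le2^l\le N),
\label{eq:tail}
\end{equation}
where $C_2$ depends only on $\alpha,\beta_0$ and $C_1$.

\begin{lemma}
\label{lem:energy}
There are constants $A_1$ and $C_3$, depending only on $\alpha,\beta_0$ and $C_1$, such that the following holds for $F\in\mF_4(\alpha,\beta_0)$ and $A\ge A_1$. On $\Omega_n$, with $\Pr_\varepsilon$-probability at least $1-C_3/A$, for all $l$ with $2^l\le N$,
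\begin{align}
&\|e_l\|^2\le AV_l,\label{eq:noise}\\
&T_l+H_l\le\hat U_l\le A^2(T_l+H_l).\label{eq:sandwich}
\end{align}
\end{lemma}

\begin{proof}
Let $\chi_l=\sum_{j\in B_l}\{\eta_j^2-\sigma^2/(n\hat\kappa_j)\}$. By (\ref{eq:seq}), this is a centered quadratic form in the errors. Its matrix has squared Hilbert--Schmidt norm $\sum_{j\in B_l}(n\hat\kappa_j)^{-2}\le2^{-l}V_l^2$, so
\[
\Ep_\varepsilon(\chi_l^2)\le\{2\sigma^4+\Ep(\varepsilon^4)\}2^{-l}V_l^2 .
\]
Since $\|e_l\|^2\le\sigma^2V_l+|\chi_l|$, Chebyshev's inequality and summation over $l$ show that (\ref{eq:noise}) fails with probability $O(A^{-2})$.

For $l\ge J$, (\ref{eq:sandwich}) follows from (\ref{eq:tail}) when $A$ is large. For $l<J$, let $S_l=T_l-T_J$, and let $\hat S_l$ be the sum in braces in (\ref{eq:Uhat}). Put $\zeta_q=\langle f_q,e_q\rangle/\|f_q\|$, with $\zeta_q=0$ if $f_q=0$. Then $\Ep_\varepsilon(\zeta_q^2)\le\sigma^22^{-q}V_q$. Expanding $\hat b_j^2=(\breve b_j+\eta_j)^2$ and using $2\|f_q\||\zeta_q|\le\|f_q\|^2/2+2\zeta_q^2$, we obtain for all $l<J$
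\[
|\hat S_l-S_l|\le\frac{S_l}2+\Xi,\qquad
\Xi=\sum_{q<J}\big(|\chi_q|+2\zeta_q^2+|\hat\sigma^2-\sigma^2|V_q\big).
\]

Next we bound $\hat\sigma^2-\sigma^2$. The residual vector defining $\hat\sigma^2$ is the projection of $(\langle b,X_i-\overline X\rangle+\varepsilon_i)_{i=1}^n$ onto a subspace of codimension $2^J$. The projection of the signal part has squared length $n\sum_{j\ge2^J}\hat\kappa_j\breve b_j^2\lesssim n2^{-J\alpha}$. Since $2^J\le\sqrt n$,
\[
\Ep_\varepsilon|\hat\sigma^2-\sigma^2|\lesssim n^{-1/2}+2^J/n+2^{-J\alpha}\lesssim2^{-J/2}.
\]
The sequence $2^{-q/2}V_q$ grows geometrically. Hence $\Ep_\varepsilon(\Xi)\lesssim2^{-(J-1)/2}V_{J-1}\lesssim H_J$, by the definition of $J$.

By Markov's inequality, $\Xi\le AH_J/4$ with probability $1-O(1/A)$. On that event,
\[
S_l+AH_J/2\le\hat U_l\le3S_l+3AH_J/2\quad(l<J).
\]
Since $T_l\le S_l+C_2H_J$ and $H_l=H_J$ for $l<J$, this gives (\ref{eq:sandwich}) for large $A$.
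\end{proof}

The next proposition applies to the band (\ref{eq:band}) built from any positive statistics $\hat U_l$.

\begin{proposition}
\label{prop:band}
Fix curves in $\Omega_n$, let $\tau\in(0,1]$ and $A\ge16C_1$. Let $W>0$ be such that $\bar m=(nW^2)^{1/(\alpha+1)}$ satisfies $1\le\bar m=o(N)$. Let $U_l$ be nonincreasing positive numbers, not depending on the errors, with
\begin{equation}
T_l\le U_l\lesssim\tau W^2\max\{1,\bar m/2^l\}^{2\beta-1}\qquad(2^l\le N).
\label{eq:U}
\end{equation}
Let $\mU$ be the event that $U_l\le\hat U_l\le A^2U_l$ and $\|e_l\|^2\le AV_l$ whenever $2^l\le N$.
\begin{enumerate}
\item[(a)] On $\mU$ we have $2^{l_2}\le N$, $V_{l_2}\lesssim W^2$ and $|\hat\mC|_1\lesssim W$, with constants that depend on $A$.
\item[(b)] Under Assumption \ref{as:1}(iv), $\Pr_\varepsilon(\mU\cap\{\miss(\hat\mC)>\tau\})\le2/A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By (\ref{eq:V}), $V_l\asymp W^2(2^l/\bar m)^{\alpha+1}$. So on $\mU$,
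\[
\frac{\hat U_l}{\tau V_l}\lesssim(\bar m/2^l)^{\alpha+1}\max\{1,\bar m/2^l\}^{2\beta-1}.
\]
The left side is at most one when $2^l$ is a large enough multiple of $\bar m$. Thus $2^{l_2}\lesssim\bar m=o(N)$ and $V_{l_2}\lesssim W^2$. The same display gives $z_l^2\lesssim1+\{\log(\bar m/2^l)\}_+$ for $l<l_2$. Therefore
\[
\sum_{l<l_2}z_l\int_I\sqrt{v_l}\lesssim W\sum_{2^l\lesssim\bar m}(2^l/\bar m)^{(\alpha+1)/2}\big[1+\{\log(\bar m/2^l)\}_+\big]^{1/2}\lesssim W .
\]
For $l_1\le l<l_2$ we have $\|f_l\|^2\le T_{l_1}\le\hat U_{l_1}\le V_{l_1}\le V_l$, so $\|\hat f_l\|\le(1+\sqrt A)\sqrt{V_l}$. These bounds sum to $O(W)$. Finally $\hat U_{l_2}/\tau\le V_{l_2}\lesssim W^2$. This bounds the integral of each term of (\ref{eq:band}).

(b) On $\mU$ write
\begin{equation}
\hat b-b=\sum_{l<l_1}e_l-\sum_{l_1\le l<l_2}f_l-R,\qquad\|R\|^2=T_{l_2}\le\hat U_{l_2}.
\label{eq:decomp}
\end{equation}
By Markov's inequality, $|R|\le(2\hat U_{l_2}/\tau)^{1/2}$ outside a set of measure $\tau/2$.

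The remaining exceptional sets depend on the random quantities $l_1$, $l_2$ and $z_l$. We enclose them in sets that do not. Put $\varrho_l=U_l/(\tau V_l)$, which does not depend on the errors and satisfies $\varrho_{l+1}\le\varrho_l/2$. By (\ref{eq:seq}), $e_l(t)$ is a linear combination of the errors whose squared coefficients sum to at most $v_l(t)$. Hence
\begin{equation}
\Pr_\varepsilon\{|e_l(t)|>x\sqrt{v_l(t)}\}\le2e^{-x^2/(2C_1)} .
\label{eq:subg}
\end{equation}

\emph{Blocks $l<l_1$.} For these $\hat U_l>V_l$. So on $\mU$ we have $\varrho_l>1/(A^2\tau)$ and
\[
z_l^2\ge x_l^2:=A\log(A\max\{1/\tau,\varrho_l\}).
\]
Let $G_1$ be the union of the sets $\{|e_l|>x_l\sqrt{v_l}\}$ over all $l$ with $2^l\le N$ and $\varrho_l>1/(A^2\tau)$. At most $2\log_2A+1$ of these $l$ have $\varrho_l<1/\tau$. By (\ref{eq:subg}) and $A\ge16C_1$,
\[
\Ep_\varepsilon\{\lambda(G_1)\}\le2A^{-2}\sum_{l:\,\varrho_l>1/(A^2\tau)}\min\{\tau,1/\varrho_l\}\le2A^{-2}\tau(2\log_2A+3).
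\]

\emph{Blocks $l_1\le l<l_2$.} For these $\hat U_l>\tau V_l$. So on $\mU$,
\[
z_l^2\ge y_l^2:=A\log(A\max\{1,\varrho_l\})\ge1 .
\]
Let $G_2$ be the union of the sets $\{|f_l|>2|\hat f_l|+y_l\sqrt{v_l}\}$ over all $l$ with $2^l\le N$. If $t$ belongs to the $l$th set, then $s:=|f_l(t)|/\sqrt{v_l(t)}>y_l$ and $|e_l(t)|>|f_l(t)|/2$. By (\ref{eq:subg}), the probability of this is at most
\[
2e^{-s^2/(8C_1)}1\{s>y_l\}\le2s^2e^{-y_l^2/(8C_1)}\le\frac{2f_l^2(t)}{V_l}\,(A\max\{1,\varrho_l\})^{-2}.
\]
Since $\|f_l\|^2/V_l\le\tau\varrho_l$, integration over $t$ gives
\[
\Ep_\varepsilon\{\lambda(G_2)\}\le2A^{-2}\tau\sum_l\min\{\varrho_l,1/\varrho_l\}\le8A^{-2}\tau .
\]

By (\ref{eq:decomp}), on $\mU$ we have $\miss(\hat\mC)\le\tau/2+\lambda(G_1\cup G_2)$. By Markov's inequality, $\lambda(G_1\cup G_2)>\tau/2$ has probability at most $(8\log_2A+28)/A^2$. This is at most $2/A$ because $A\ge48$.
\end{proof}

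\subsection{Proof of Theorem \ref{thm:upper}}

We apply Proposition \ref{prop:band} with $U_l=T_l+H_l$ and $W=W_n(\beta)$. Since $r_n(\beta)\le W\le2r_n(\beta_0)$, (\ref{eq:ident}) gives
\[
m_E(\beta)\le\bar m\lesssim m_E(\beta_0)=o(N).
\]

It remains to check (\ref{eq:U}). By Lemma \ref{lem:design}(ii), $U_l\lesssim2^{-l(2\beta-1)}+H_l$. The first term satisfies the bound in (\ref{eq:U}) because $\bar m^{1-2\beta}\le m_E(\beta)^{1-2\beta}\le\tau W^2$. For the second term there are two cases. If $d_n\le r_n(\beta_0)$, then $H_l\le H_J\asymp\tau d_n^2\le\tau W^2$. Otherwise $W\ge r_n(\beta_0)$ and $\bar m\ge m_E(\beta_0)$, so that
\[
H_l\le2^{-l(2\beta_0-1)}\le\tau W^2\max\{1,\bar m/2^l\}^{2\beta_0-1}.
\]
Thus (\ref{eq:U}) holds.

By Lemma \ref{lem:energy} and Proposition \ref{prop:band}, on $\Omega_n$ the event in the theorem has conditional probability at least $1-(C_3+2)/A$. Take $A_0=\max\{A_1,16C_1,(C_3+2)/\tau_1\}$. \qed

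\subsection{Proof of Theorem \ref{thm:lower}}

Let $\beta'\ge\beta_0$, and let $m=m_n$ be a power of two such that
\begin{equation}
m\ge m_E(\beta'),\qquad m\tau\to\infty,\qquad m=o(\sqrt n).
\label{eq:mcond}
\end{equation}
We choose $\beta'$ and $m$ in Step 4.

\textbf{Step 1: a design and a prior.}
Let $p$ be the largest power of two not exceeding $1/(4\tau)$, so that $4\tau\le1/p<8\tau$. Split $I$ into $m$ equal cells $I_1,\dots,I_m$, and put $\psi_i=\sqrt m\,1_{I_i}$. Split the cells into $k=m/p$ groups of size $p$; note that $k\to\infty$. Within each group, rotate the functions $\psi_i$ by an orthogonal matrix with entries $\pm p^{-1/2}$, that is, by a normalized Hadamard matrix. Call the resulting $m$ functions $\phi_m,\dots,\phi_{2m-1}$, and complete them to an orthonormal basis of $L^2(I)$.

Let $X$ be centered Gaussian with this eigenbasis and $\kappa_j=j^{-\alpha}$. Let $a=0$ and $\varepsilon\sim N(0,1)$. For a constant $c_0\in(0,1]$, put $h^2=c_0p(2m)^{-2\beta'}$. Independently in each group $G$, draw a uniform cell $i_G$ and a uniform sign $s_G$, and set
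\[
b=h\sum_Gs_G\psi_{i_G}.
\]
Then $|b_j|=h/\sqrt p\le(2m)^{-\beta'}$ for $m\le j<2m$, and $b_j=0$ otherwise. So this prior $\pi$ is supported on $\mF(\alpha,\beta')$. On the selected cells, $|b|$ equals
\[
\bar h=h\sqrt m,\qquad\bar h^2\asymp c_0m^{1-2\beta'}/\tau .
\]

\textbf{Step 2: reduction to a sequence model.}
Let $\Gamma$ be the $n\times m$ matrix with entries $(2nm^{-\alpha})^{-1/2}\langle X_i,\psi_j\rangle$. The response vector is $\Gamma\vartheta$ plus standard Gaussian noise, where $\vartheta_i=(2nm^{-\alpha})^{1/2}\langle b,\psi_i\rangle$. The nonzero entries of $\vartheta$ are $\pm\mu$, and by (\ref{eq:mcond}),
\[
\mu^2=2nm^{-\alpha}h^2\le c_0 .
\]
The sample second moment matrix of the standardized scores $\xi_j/\sqrt{\kappa_j}$, $m\le j<2m$, is within $O_{\Pr}(m/\sqrt n)$ of the identity in Hilbert--Schmidt norm. As $\kappa_j\le m^{-\alpha}$ for these $j$, it follows that $\|\Gamma\|\le1$ with probability tending to one.

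On that event the responses can be generated as $\Gamma y+(\mathrm{Id}-\Gamma\Gamma^T)^{1/2}z'$. Here $y\sim N(\vartheta,\mathrm{Id}_m)$, and $z'$ is an independent standard Gaussian vector. Up to an $o(1)$ change in probabilities, we may therefore regard $\mC_n$ as a function of $y$ and of a randomization independent of $(\vartheta,y)$.

\textbf{Step 3: narrow bands miss too much.}
We claim that if $c_0$ is below an absolute constant, then
\begin{equation}
\Pr_\pi\{|\mC_n|_1\le\bar h/4,\ \miss(\mC_n)\le\tau\}\to0 .
\label{eq:claim}
\end{equation}
Given $y$, the pairs $(i_G,s_G)$ are independent across groups. For $i\in G$, each of the values $(i,1)$ and $(i,-1)$ has posterior probability at least
\[
q_i=\frac{e^{-\mu|y_i|}}{2\sum_{i'\in G}\cosh(\mu y_{i'})}.
\]
Call cell $i$ good if $q_i\ge3/(8p)$. We have $\Ep(\mu|y_i|)\le\mu^2+\mu$. Also, the nonnegative variable $p^{-1}\sum_{i'\in G}\cosh(\mu y_{i'})-1$ has mean at most $e^{\mu^2/2}\cosh(\mu^2)-1$. So for small $c_0$, and for every $p$, each cell is good with probability at least $15/16$. The $k$ groups are independent. Hence, with probability tending to one, the good cells have total measure at least $7/8$.

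Condition on $y$ and on the randomization. Suppose that the last event holds and that $|\mC_n|_1\le\bar h/4$. Then $|\mC_n(t)|\ge2\bar h$ on a set of measure at most $1/8$. So there is a set of measure at least $3/4$, contained in the good cells, on which $\mC_n(t)$ omits $\bar h$ or $-\bar h$. Let
\[
Z=\sum_G\lambda\{t\in I_{i_G}:b(t)\notin\mC_n(t)\}\le\miss(\mC_n).
\]
Its conditional mean $\bar Z$ satisfies
\[
\bar Z\ge\frac34\cdot\frac3{8p}\ge\frac{9\tau}8 .
\]
The summands of $Z$ are conditionally independent and lie in $[0,1/m]$, so its conditional variance is at most $\bar Z/m$. By Chebyshev's inequality, $Z\le\tau$ has conditional probability at most $81/(m\bar Z)\le72/(m\tau)$. This tends to zero, which proves (\ref{eq:claim}).

Since $\pi$ is supported on $\mF(\alpha,\beta_0)$, honesty and (\ref{eq:claim}) give
\begin{equation}
\Pr_\pi\{|\mC_n|_1\le\bar h/4\}\le\tau_1+o(1).
\label{eq:wide}
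\end{equation}

\textbf{Step 4: choice of $\beta'$ and $m$.}
First take $\beta'=\beta_0$, and let $m$ be the smallest power of two that is at least $\max\{m_T,m_E(\beta_0)\}$. By (\ref{eq:tau}), $\{m_E(\beta_0)\tau\}^{\alpha+2\beta_0}=n\tau^{\alpha+2\beta_0-1}\to\infty$. Together with (\ref{eq:N}), this gives (\ref{eq:mcond}). By (\ref{eq:ident}), $\bar h\asymp\sqrt{c_0}\min\{r_n(\beta_0),d_n\}$.

Under $b=0$, the likelihood ratio of $y$ is $\prod_Gp^{-1}\sum_{i\in G}e^{-\mu^2/2}\cosh(\mu y_i)$. Its second moment is
\[
\Big\{1+\frac{\cosh(\mu^2)-1}{p}\Big\}^k\le\exp\Big(\frac{m\mu^4}{p^2}\Big)\le\exp\big(4c_0^2n^2m^{1-2\alpha-4\beta_0}\big)\le e^{4c_0^2},
\]
where the last step uses $m\ge m_T$. For small $c_0$, the laws of $y$ under $\pi$ and under $b=0$ are therefore within $\epsilon$ in total variation. So (\ref{eq:wide}) holds under $b=0$ with $\tau_1+\epsilon$ in place of $\tau_1$. This proves the second assertion of the theorem. It also proves the first along those $n$ for which $r_n(\beta)\le\min\{r_n(\beta_0),d_n\}$.

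Along the remaining $n$, take $\beta'=\beta$, and let $m$ be the smallest power of two that is at least $m_E(\beta)$. Then $m\le2m_E(\beta_0)=o(\sqrt n)$, and we must check that $m\tau\to\infty$. If $r_n(\beta_0)\le d_n$, then $r_n(\beta)>r_n(\beta_0)$, which is impossible. So $d_n<r_n(\beta_0)$, which means $\tau>m_T^{-1/2}$, and $r_n(\beta)>d_n$. By (\ref{eq:ident}),
\[
\{m_E(\beta)\tau\}^{\alpha+1}\ge m_T^{\alpha+1/2}\tau^\alpha\ge m_T^{(\alpha+1)/2}\to\infty .
\]
Thus (\ref{eq:mcond}) holds. Now $\bar h\asymp\sqrt{c_0}\,r_n(\beta)\asymp\sqrt{c_0}\,W_n(\beta)$, and $\pi$ is supported on $\mF(\alpha,\beta)$. Hence (\ref{eq:wide}) completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:max}}

(i) Neither $\hat b$ nor $l_1$ depends on $\tau$. We may therefore use the preceding arguments with $\tau=1$ and $\gamma=0$, in which case $l_2=l_1$ and $W_n(\beta)=\rho_n(\beta)$. Lemmas \ref{lem:design} and \ref{lem:energy}, Proposition \ref{prop:band}(a) and the verification of (\ref{eq:U}) use only four moments of $\varepsilon$. So with probability at least $1-C_3/A-o(1)$, we have $V_{l_1}\lesssim\rho_n^2(\beta)$ and
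\[
\|\hat b-b\|^2=\sum_{l<l_1}\|e_l\|^2+T_{l_1}\le A\sum_{l<l_1}V_l+\hat U_{l_1}\le(A+1)V_{l_1}.
\]
Markov's inequality then gives $\miss(\hat\mC^\circ)\le\tau$.

(ii) Use the construction in the proof of Theorem \ref{thm:lower} for the proportion $1/4$, for which $W_n(\beta)\asymp\rho_n(\beta)$. Replace each $\psi_i(t)$ by $(4\tau)^{-1/2}\psi_i(t/(4\tau))$, extended by zero outside $[0,4\tau]$, and complete the basis as before. The sequence model is unchanged, and the amplitude $\bar h$ is multiplied by $(4\tau)^{-1/2}$. If $\miss(\mC_n)\le\tau$, then $\mC_n$ misses $b$ on at most a quarter of $[0,4\tau]$. Steps 3 and 4 therefore bound the average width over $[0,4\tau]$ from below by a multiple of $\rho_n(\beta)/\sqrt\tau$, in the stated sense. That average is at most $|\mC_n|_\infty$. \qed

\subsection{Proof of Theorem \ref{thm:ss}}

For $F\in\mS(\alpha,\beta)$ we use the preliminary results with $\beta_0=\beta$. Their constants and $o(1)$ terms are uniform in $\beta\in[1,\beta_1]$. Write $T(m)=\sum_{j\ge m}\breve b_j^2$. On $\Omega_n$ we have $T(m)\lesssim m^{1-2\beta}$ for $m\le N$. Note that $m_0^2\le N$, since $2\delta<1/(\alpha+2\beta)$.

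We first show that $T(m_0)\gtrsim m_0^{1-2\beta}$ with probability tending to one. Let $\hat P$ be the projection onto the span of $\{\hat\phi_j:j<m_0\}$, and let $\Pi$ be the projection onto the closed span of $\{\phi_j:j\ge C_4m_0\}$. Choose the integer $C_4$ so large that $\kappa_{C_4m_0}\le\hat\kappa_{m_0}/2$ on $\Omega_n$. The argument for (\ref{eq:DK}), with $K$ and $\hat K$ exchanged, and (\ref{eq:entry}) give
\[
\|\Pi\hat P\|\le2\|\hat K-K\|/\hat\kappa_{m_0}=O_{\Pr}(m_0^\alpha n^{-1/2})=o_{\Pr}(m_0^{1/2-\beta}).
\]
Since $\sqrt{T(m_0)}\ge\|\Pi b\|-\|\Pi\hat P\|\|b\|$, the claim follows from the definition of $\mS(\alpha,\beta)$.

Next, $T(m_0^2)=o(m_0^{1-2\beta})$ on $\Omega_n$. Also, since $\delta(2\alpha+2\beta+1)<1$,
\[
\sum_{j<m_0^2}\eta_j^2=O_{\Pr}(m_0^{2\alpha+2}/n)=o_{\Pr}(m_0^{1-2\beta}).
\]
By the triangle inequality, $m_0^{1-2\hat\beta}\asymp m_0^{1-2\beta}$ with probability tending to one. For $2^l\le N$ we have $l/\log_2m_0\le1/\delta$. So, on the same event,
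\[
2^{-l(2\hat\beta-1)}\asymp2^{-l(2\beta-1)}\quad\text{for all $l$ with }2^l\le N,
\]
with constants that do not depend on $A$.

Put $U_l=C_52^{-l(2\beta-1)}$, with $C_5$ so large that $T_l\le U_l$ on $\Omega_n$. For large $A$ we then have $U_l\le\hat U_l\le A^2U_l$ for all such $l$, with probability tending to one. Condition (\ref{eq:U}) holds with $W=r_n(\beta)$ and $\bar m=m_E(\beta)$. The theorem follows from (\ref{eq:noise}) and Proposition \ref{prop:band}. \qed

\end{document}
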